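\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Local automorphisms of finitely generated linear groups and of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-map of a group is a local automorphism if it coincides with some automorphism on each two-element set. We consider finitely generated linear groups with trivial solvable radical and without subnormal subgroups isomorphic to $A_5$ or $A_6$. We prove that their local automorphisms are automorphisms in characteristic zero, and injective endomorphisms in every characteristic. We also prove that all local automorphisms of a finitely generated acylindrically hyperbolic group without nontrivial finite normal subgroups are automorphisms. The proofs use no description of the automorphisms of these groups.
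\end{abstract}

\section{Introduction}

Kadison \cite{Kad} and Larson and Sourour \cite{LaS} asked when a linear map of an operator algebra that agrees at each point with a derivation, or with an automorphism, is itself a map of that kind. \v Semrl \cite{Sem} observed that one can give up linearity if one requires agreement at two points at a time. In this form the question makes sense for groups. We follow the terminology of Moln\'ar and \v Semrl \cite{MS}.

\begin{defi}
A local automorphism of a group $\Gamma$ is a map $\phi:\Gamma\to\Gamma$ such that the restriction of $\phi$ to any set of two elements extends to an automorphism of $\Gamma$.
\end{defi}

The first results in this setting concerned the general linear and unitary groups of a Hilbert space \cite{MS0}. The closest work to ours is \cite{MS}. There it is proved, for $n\geq 3$, that the local automorphisms of $SL_n(\mathbb R)$ and $SU_n(\C)$ are automorphisms, and that those of $SL_n(\C)$ are endomorphisms. For $GL_n(\mathbb R)$ and $U_n(\C)$ they are shown to differ from automorphisms by scalar factors, and for the additive group of the reals they are shown to be almost arbitrary. Each of these proofs starts from the explicit list of the automorphisms of the group.

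The examples suggest that ``local implies global'' is not a feature of particular matrix groups, and that abelian normal subgroups are the real obstruction. We prove this for finitely generated linear groups, apart from exceptions caused by $A_5$ and $A_6$. According to Theorem \ref{linear}, \emph{if a finitely generated linear group of characteristic zero has no nontrivial solvable normal subgroup and no subnormal subgroup isomorphic to $A_5$ or $A_6$, then all its local automorphisms are automorphisms.} In positive characteristic we obtain injective endomorphisms. The theorem covers all lattices in connected semisimple Lie groups with trivial centre and no compact factors. It also covers all finitely generated Zariski dense subgroups of such groups, whose automorphisms are in general unknown.

Our second main result, Theorem \ref{hyperbolic}, needs no linearity. \emph{In an acylindrically hyperbolic group without nontrivial finite normal subgroups, a local automorphism agrees with an automorphism on every finite set.} So it is an automorphism if the group is finitely generated. This applies to non-elementary torsion-free hyperbolic groups, to the mapping class groups of closed orientable surfaces of genus at least three, and to ${\rm Out}(F_n)$ for $n\geq3$. We have not found either theorem in the literature, even for free groups.

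A normal subgroup of order two is enough to destroy both conclusions. Let $F_2$ be the free group of rank two and let $g\mapsto\bar g$ be an epimorphism onto $(\Z/2)^2$. Define $\varepsilon:(\Z/2)^2\to\Z/2$ by $\varepsilon(0)=0$ and $\varepsilon(v)=1$ for $v\neq0$. This function is not additive, but at any two points it agrees with an additive one. Hence
$$
(g,t)\mapsto (g,\,t+\varepsilon(\bar g))
$$
is a bijective local automorphism of $F_2\times\Z/2$ that is not a homomorphism.

The proof of the first theorem has two independent halves. Multiplicativity is obtained in characteristic finite quotients. Here we use known consequences of the classification of finite simple groups, together with a trace argument modelled on those of \cite{MS}. For surjectivity we construct two elements with the property that every endomorphism which fixes them and has profinitely dense image is of finite order (Proposition \ref{testpair}). The construction applies the theorem of Brownawell and Masser \cite{BM} on vanishing sums to curves in the character variety. It combines two known ideas. One is that products of high powers give test elements, as they do in free and hyperbolic groups \cite{Iva,Lee,Bog1}. The other is that sums of high powers have few solutions in functions \cite{Gre,Vol,BM}. The second theorem is deduced from the test words of Bogopolski \cite{Bog1,Bog2}.

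\section{The automorphisms of the groups under study}

Since the automorphisms of our groups cannot be listed, this section provides substitutes for such a list.

We begin with notation and three classical facts, for which we refer to \cite{Weh}. A linear group is a subgroup of $GL_n(\K)$ for some $n$ and some field $\K$.
\begin{itemize}
\item[(L1)] (Zassenhaus) The derived lengths of the solvable subgroups of $GL_n(\K)$ are bounded in terms of $n$ alone. A linear group $\Gamma$ has a largest solvable normal subgroup, its solvable radical $\Rad(\Gamma)$, and $\Gamma/\Rad(\Gamma)$ is linear in the same characteristic.
\item[(L2)] (Mal'cev) The maximal ideals of a finitely generated domain have finite residue fields and zero intersection. Hence the homomorphisms of a finitely generated group $\Gamma\leq GL_n(\K)$ into the groups $GL_n(\F_q)$ separate its points.
\item[(L3)] (Burnside) A linear group of finite exponent has a unipotent normal subgroup of finite index.
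\end{itemize}
A subgroup $\Lambda\leq\Gamma$ is profinitely dense if $\Lambda N=\Gamma$ for every normal subgroup $N$ of finite index. If $\Gamma$ is finitely generated, every subgroup of finite index contains a characteristic one of finite index.

The next proposition collects all that we take from the classification of finite simple groups.

\begin{proposition}\label{simplefacts}
Let $S$ be a finite non-abelian simple group.
\begin{itemize}
\item[(a)] If a permutation group on $S$ contains all left and right translations and is not $2$-transitive, then each of its elements has the form $x\mapsto s\alpha(x)$ or $x\mapsto s\alpha(x^{-1})$, with $s\in S$ and $\alpha\in\Aut(S)$.
\item[(b)] If every generating pair of $S$ is simultaneously inverted by an automorphism, then $S\cong PSL_2(q)$ for some $q$.
\item[(c)] The group $\Aut(S)$ has a complex representation whose restriction to $S$ is irreducible and nontrivial.
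\end{itemize}
\end{proposition}

Part (a) is derived in \cite{PV} from the classification in \cite{LPS}. Part (b) is \cite[Theorem 1]{LS}, and part (c) is contained in \cite[Theorems 2--4]{BCLP}.

For infinite linear groups we need the following new statement.

\begin{proposition}\label{testpair}
Let $n\geq2$ and let $\Gamma\leq SL_n(\C)$ be finitely generated. Suppose that the Zariski closure of $\Gamma$ is connected, semisimple, and irreducible on $\C^n$. Then there are $w,b\in\Gamma$ with the following property. If an endomorphism $\psi$ of $\Gamma$ fixes $w$ and $b$ and has profinitely dense image, then $\psi$ is an automorphism of finite order.
\end{proposition}

Its proof uses heights. A function field will mean a finitely generated extension $F$ of transcendence degree one of an algebraically closed field of constants containing $\C$. We write $g(F)$ for the genus, and $\hgt_F(z)$ for the number of poles of $z\in F$, counted with multiplicity. The height vanishes exactly on the constants. It is subadditive on sums and on products, and $\hgt_F(z^N)=|N|\hgt_F(z)$ for $z\neq0$. If $F'/F$ is finite, then $\hgt_{F'}/[F':F]$ extends $\hgt_F$. We use a weak form of \cite[Theorem B]{BM}; see also \cite{Vol}.

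\begin{lemma}\label{BM}
Let $u_1+\dots+u_m=0$ in a function field $F$, and suppose that no nonempty proper subsum vanishes. If all zeros and poles of the $u_i$ lie in a finite set $\Sigma$ of places, then
$$
\hgt_F(u_i/u_j)\leq m^2\,(|\Sigma|+2g(F)),\qquad 1\leq i,j\leq m.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{testpair}]
The homomorphisms $\Gamma\to SL_n(\C)$ form an affine algebraic set $\mathcal X$. Fix an irreducible component $Y$ of $\mathcal X$ containing the inclusion $\rho_0$. For $x\in\Gamma$, let $\tau_x$ be the function $y\mapsto\tr y(x)$ on $Y$. The $\C$-algebra $R$ generated by these functions is a domain. By \cite{Pro} it is generated by finitely many of them, say $\tau_{x_1},\dots,\tau_{x_d}$. Let $K$ be the fraction field of $R$ and $\Kb$ its algebraic closure.

The tautological representation of $\Gamma$ over $\C[Y]$ specializes to $\rho_0$. So it is faithful, and every subset of $\Gamma$ that spans $M_n(\C)$ under $\rho_0$ spans $M_n(\C(Y))$ under it. In particular it is absolutely irreducible. As its character takes values in $K$, it is equivalent over an extension field to a representation $\rho:\Gamma\to SL_n(\Kb)$, which has the same properties. From now on we identify $x$ with $\rho(x)$, so that $\tr x=\tau_x$.

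\medskip
\emph{The choice of the elements.} Let $H$ be the identity component of the Zariski closure of $\Gamma$ in $SL_n(\Kb)$, and put $\Gamma_1=\Gamma\cap H$. This subgroup has finite index, so $\rho_0(\Gamma_1)$ and $\rho_0(\Gamma)$ have the same closure. By \cite[Theorem 3]{Tit}, a Zariski dense subgroup of a connected semisimple group in characteristic zero contains a Zariski dense subgroup with two generators. Hence there are $a,b\in\Gamma_1$ and group words $v_1,\dots,v_{n^2}$ such that the matrices $v_i(a,b)$ form a basis of $M_n(\Kb)$. For $x\in SL_n(\Kb)$ put
$$
\Delta(x)=\det\big[\tr (v_i(x,b)v_j(x,b))\big]_{i,j}.
$$
Then $\Delta(a)\neq0$. Whenever $\Delta(x)\neq0$, only scalar matrices commute with both $x$ and $b$.

Let $\lambda_{j,i}$ be the distinct eigenvalues of $x_j$, and let $\pi_{j,i}$ be the projections onto the corresponding generalized eigenspaces. Let $\mathcal I$ be the set of all tuples $I=(i_1,\dots,i_d)$ that select one eigenvalue of each $x_j$. For a nonempty set $J\subseteq\mathcal I$ consider the multilinear form
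$$
\Lambda_J(s_1,\dots,s_d)=\sum_{I\in J}\tr(\pi_{1,i_1}s_1\pi_{2,i_2}s_2\cdots\pi_{d,i_d}s_d)
$$
on $M_n(\Kb)^d$. It is not zero. Indeed, fix $I\in J$ and choose columns $p_j$ and rows $q_j$ with $\pi_{j,i_j}p_j=p_j$ and $q_jp_j=1$. For $s_j=p_jq_{j+1}$, with indices modulo $d$, the term of $I$ equals $1$ and all other terms vanish.

Since $H$ spans $M_n(\Kb)$, no $\Lambda_J$ vanishes identically on $H^d$. Neither does $\Delta(s_1\cdots s_d)$. The variety $H^d$ is irreducible and $\Gamma_1^d$ is dense in it. So we can fix $s_1,\dots,s_d\in\Gamma_1$ at which all these finitely many functions are nonzero. For a positive integer $N$ put
$$
w_N=x_1^Ns_1\cdots x_d^Ns_d,\qquad
u_I(N)=\tr(\pi_{1,i_1}x_1^Ns_1\cdots\pi_{d,i_d}x_d^Ns_d).
$$
The Jordan decomposition gives
\begin{equation}\label{sum}
\tr w_N=\sum_{I\in\mathcal I}u_I(N),\qquad u_I(N)=c_I(N)\lambda_I^N,
\end{equation}
where $\lambda_I=\prod_j\lambda_{j,i_j}$ and each $c_I$ is a polynomial with coefficients in $\Kb$.

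Take a finitely generated subring of $\Kb$ that contains the entries of $b$ and of all $x_j,s_j,\pi_{j,i}$, as well as the inverses of $\Delta(s_1\cdots s_d)$ and of all $\Lambda_J(s_1,\dots,s_d)$. Reduce it modulo a maximal ideal, with residue field $\F_q$. If $N$ is a multiple of $e=|GL_n(\F_q)|$, then all $x_j^N$ reduce to the identity matrix. Therefore
\begin{equation}\label{nonzero}
\Delta(w_N)\neq0,\qquad \sum_{I\in J}u_I(N)\neq0\quad\text{for }\emptyset\neq J\subseteq\mathcal I,
\end{equation}
for all such $N$.

\medskip
\emph{A height inequality.} Let $F$ be a function field and $\gamma:R\to F$ an injective homomorphism of $\C$-algebras. Put
$$
D(\gamma)=\sum_{j=1}^d\hgt_F(\gamma(\tau_{x_j})).
$$
We claim that $N$ can be chosen so that \eqref{nonzero} holds and $f=\tr w_N$ satisfies
\begin{equation}\label{key}
D(\gamma)\leq g(F)+\hgt_F(\gamma(f))
\end{equation}
for all $F$ and all $\gamma$.

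Let $N$ be a multiple of $e$. Below, $C$ denotes various constants independent of $N$, $F$ and $\gamma$, and $D=D(\gamma)$. Let $L$ be the finite extension of $K$ generated by the $\lambda_{j,i}$ and the coefficients of the $c_I$. Write $L=K(\theta)$, where the minimal polynomial of $\theta$ over $K$ has coefficients in $R$, and let $\delta\in R\setminus\{0\}$ be its discriminant. Extend $\gamma$ to an embedding of $L$ into $F'=F(\gamma(\theta))$. Put $\nu=[F':F]$ and $\hgt=\hgt_{F'}/\nu$.

Each element of $K$ is a rational function of the $\tau_{x_j}$, and the height of a root of a monic polynomial is at most the sum of the heights of the coefficients. So for each fixed $z\in L$ we have $\hgt(\gamma(z))\leq CD$, with $C$ depending on $z$. The element $c_I(N)$ is a $\C$-linear combination of the coefficients of $c_I$. Hence
\begin{equation}\label{small}
\hgt(\gamma(\lambda_{j,i}))\leq CD,\qquad \hgt(\gamma(c_I(N)))\leq CD .
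\end{equation}
The extension $F'/F$ can ramify only at the poles of the $\gamma(\tau_{x_j})$ and at the zeros of $\gamma(\delta)$. There are at most $CD$ such places, so the Riemann--Hurwitz formula gives
$$
2g(F')\leq\nu\,(2g(F)+CD).
$$
Let $\Sigma$ be the set of the zeros and poles in $F'$ of the elements $\gamma(\lambda_{j,i})$, $\gamma(c_I(N))$ and $\gamma(f)$. By \eqref{small},
$$
|\Sigma|\leq\nu\,\big(CD+2\hgt(\gamma(f))\big).
$$

By \eqref{nonzero}, no nonempty proper subsum of $\sum_I\gamma(u_I(N))-\gamma(f)=0$ vanishes, since either the subsum or its complement does not involve $f$. Put $B=D+g(F)+\hgt(\gamma(f))$. Lemma \ref{BM}, together with \eqref{sum} and \eqref{small}, yields
$$
N\hgt(\gamma(\lambda_I/\lambda_{I'}))\leq CB,\qquad I,I'\in\mathcal I.
$$
Taking $I$ and $I'$ that differ in one place only, we see that the image of every quotient of two eigenvalues of $x_j$ has height at most $CB/N$. As $\det x_j=1$, the power $\lambda_{j,i}^n$ is a product of $n$ such quotients. So the same bound holds for $\gamma(\lambda_{j,i})$. Summing the eigenvalues, we get $D\leq CB/N$. For $N\geq2C$ this is \eqref{key}. We fix such an $N$ and set $w=w_N$.

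\medskip
\emph{The action of $\psi$ on $R$.} Let $\psi$ be as in the statement. The morphism $\psi^*:y\mapsto y\circ\psi$ of $\mathcal X$ is injective. To see this, suppose that $y(x)\neq y'(x)$ for some $x\in\Gamma$. By (L2), the representations $y$ and $y'$ have reductions modulo a common maximal ideal that differ at $x$. These reductions factor through a common finite quotient of $\Gamma$, so they cannot agree on $\psi(\Gamma)$.

An injective self-morphism of a complex algebraic set is surjective \cite{Ax}. Hence the closures of the images of the components of $\mathcal X$ are again these components, in some order. Replacing $\psi$ by a power, we may assume that $\psi^*(Y)$ is a dense subset of $Y$. Then $\psi^*$ induces an injective $\C$-algebra endomorphism $\sigma$ of $R$ with $\sigma(\tau_x)=\tau_{\psi(x)}$. In particular $\sigma(f)=f$.

We show that for each $z\in R$ the elements $\sigma^m(z)$, $m\geq0$, span a finite-dimensional space over $\C$. This is clear if $R=\C$. Otherwise choose algebraically independent $t_1,\dots,t_r\in R$ such that $R$ is integral over $P=\C[t_1,\dots,t_r]$. Let $K_0$ be the fraction field of $P$, and $\widetilde K\subseteq\Kb$ the Galois closure of $K/K_0$. Let $k_i\subseteq\Kb$ be the algebraic closure of $\C(t_l:l\neq i)$. Then $F_i=\widetilde Kk_i$ is a function field over $k_i$.

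For each $K_0$-embedding $\epsilon:K\to\widetilde K$, apply \eqref{key} to $\gamma=\epsilon\sigma^m:R\to F_i$. The right-hand side does not depend on $m$. So the heights $\hgt_{F_i}(\epsilon\sigma^m(z))$ are bounded in $m$. Let $\beta$ run through a basis of $K/K_0$ contained in $R$. The traces
$$
{\rm Tr}_{K/K_0}(\beta\sigma^m(z))=\sum_\epsilon\epsilon(\beta)\,\epsilon\sigma^m(z)
$$
belong to $P$ and have bounded height in every $F_i$. This means that they have bounded degree in every $t_i$. Since the trace form is nondegenerate, our assertion follows.

Thus some finite-dimensional $\sigma$-invariant subspace $W\subseteq R$ contains $f$ and all $\tau_{x_j}$. As $\sigma$ is injective, $\sigma(W)=W$. The elements of $GL(W)$ that fix $f$ and extend to automorphisms of $R$ form an algebraic group, which contains $\sigma|_W$. Suppose that $\sigma$ has infinite order. Then this group has positive dimension, so it has a closed subgroup $U$ isomorphic to the additive or the multiplicative group of $\C$. The action of $U$ on $R$ is described by a homomorphism
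$$
\gamma:R\to R\otimes\C[U]\subseteq\Kb(t).
$$
Evaluation at the identity of $U$ shows that $\gamma$ is injective. The function field $\Kb(t)$ over $\Kb$ has genus zero, and $\gamma(f)=f$ is one of its constants. By \eqref{key}, all $\gamma(\tau_{x_j})$ are constants. So $U$ acts trivially on $R$, a contradiction.

Hence $\sigma^m$ is the identity for some $m\geq1$. The representation $\rho\circ\psi^m$ then has the same character as the irreducible representation $\rho$. So there is $T\in GL_n(\Kb)$ with $\psi^m(x)=TxT^{-1}$ for all $x\in\Gamma$. The matrix $T$ commutes with $w$ and $b$, and $\Delta(w)\neq0$. Therefore $T$ is scalar and $\psi^m$ is the identity.
\end{proof}

We turn to acylindrically hyperbolic groups. These are the groups with a non-elementary acylindrical action on a hyperbolic space, which can be taken to be a Cayley graph \cite{Osi}. A loxodromic element $g$ of such an action lies in a unique maximal virtually cyclic subgroup, and this subgroup contains the centralizer of $g$. If it equals $\langle g\rangle$, then $g$ is called special. Elements are jointly special if they are special for one and the same Cayley graph. Two elements are commensurable if they have conjugate nonzero powers. Commensurable special elements are conjugate up to inversion.

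Let $\Gamma$ be acylindrically hyperbolic without nontrivial finite normal subgroups. We use the following results.
\begin{itemize}
\item[(H1)] For each action as above, special elements exist. If $g$ is special and $x\notin\langle g\rangle$, then $g^nx$ is special for all large $n$ \cite[Section 5]{AMS}.
\item[(H2)] If $g$ is special, then $\Gamma$ has a homogeneous quasimorphism $q$ with $q(g)=1$. This follows from \cite[Theorem 6.8]{DGO} and the extension theorem of \cite{HO}.
\item[(H3)] Let $a_1,\dots,a_k$, $k\geq3$, be jointly special and pairwise non-commensurable. Then there is a word $V$ such that $a_1,\dots,a_k$ and $w=V(a_1,\dots,a_k)$ are jointly special and pairwise non-commensurable, and every solution of $V(y_1,\dots,y_k)=w$ in $\Gamma$ is conjugate to $(a_1,\dots,a_k)$ by a power of $w$. See \cite[Corollary 5.3]{Bog2}, which rests on \cite[Section 12]{Bog1}.
\item[(H4)] If $h$ and $w$ are jointly special and non-commensurable, then $\langle h\rangle$ is hyperbolically embedded in $\Gamma$ with respect to a symmetric set $X\supseteq\langle w\rangle$. This remains true when a finite symmetric set is added to $X$ \cite[Theorem 6.8, Remark 4.26, Corollary 4.27]{DGO}.
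\end{itemize}
From the definition of a hyperbolic embedding we need only one thing. Consider the Cayley graph for the alphabet $X\sqcup\langle h\rangle$, and call an edge an $h$-edge if its label comes from the second set. Then for every $\ell$, only finitely many powers of $h$ can be joined to $1$ by a path of length at most $\ell$ that contains no $h$-edge with endpoints in $\langle h\rangle$.

\begin{proposition}\label{testelement}
Let $\Gamma$ be acylindrically hyperbolic without nontrivial finite normal subgroups, and let $E\subseteq\Gamma\setminus\{1\}$ be finite. There are a subgroup $\Lambda\supseteq E$ and jointly special non-commensurable elements $h,w\in\Lambda$ such that $E\cap\langle h\rangle=\emptyset$ and every automorphism of $\Gamma$ fixing $w$ acts on $\Lambda$ as conjugation by a power of $w$.
\end{proposition}

\begin{proof}
Let $g$ be special and let $q$ be as in (H2). Commensurable special elements have the same value of $|q|$, while $q(g^nx)\to\infty$ for every $x$. So by (H1), for each $x\notin\langle g\rangle$, the special elements among the $g^nx$ lie in infinitely many commensurability classes. We can therefore choose jointly special, pairwise non-commensurable elements $a_1=g,a_2,\dots,a_k$, with $k\geq|E|+3$, that generate a subgroup $\Lambda\supseteq E$. The groups $\langle a_i\rangle$ intersect pairwise trivially, so one of them misses $E$. Let $h$ be the corresponding $a_i$, and take $w$ from (H3). If an automorphism $\alpha$ fixes $w$, then $V(\alpha(a_1),\dots,\alpha(a_k))=w$, and (H3) gives the conclusion.
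\end{proof}

We also record a case of the standard argument with isolated components from \cite{DGO}.

\begin{lemma}\label{polygon}
Let $h$ and $X$ be as in (H4). There is a positive integer $m$ such that
$$
h^{n_1}g_1h^{n_2}\cdots g_{s-1}h^{n_s}\notin X
$$
whenever $1\leq s\leq4$, all $g_i$ belong to $X\setminus\langle h\rangle$, and all $|n_i|\geq m$.
\end{lemma}

\begin{proof}
If the product lies in $X$, we get a closed path of length at most $8$ with $h$-edges $e_1,\dots,e_s$. The endpoints of $e_i$ lie in a left coset $C_i$ of $\langle h\rangle$, and $C_i\neq C_{i+1}$. If all $C_i$ are distinct, then $e_1$ is the only $h$-edge of the path in its coset. Otherwise choose $i<j$ with $C_i=C_j$ and $j-i$ minimal. Close up the part of the path strictly between $e_i$ and $e_j$ by at most one $h$-edge in $C_i$. In this new closed path, $e_{i+1}$ is the only $h$-edge in its coset. In both cases, after a translation, some $h^{n_l}$ is joined to $1$ by a path of length at most $8$ that has no $h$-edge in $\langle h\rangle$. This leaves finitely many possibilities for $n_l$.
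\end{proof}

\section{The local automorphisms of the groups under study}

We now state the main results.

\begin{theorem}\label{linear}
Let $\Gamma\leq GL_n(\K)$ be finitely generated. Suppose that $\Rad(\Gamma)$ is trivial and that no subnormal subgroup of $\Gamma$ is isomorphic to $A_5$ or $A_6$. Then every local automorphism of $\Gamma$ is an injective endomorphism. If $\K$ has characteristic zero, then every local automorphism of $\Gamma$ is an automorphism.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Let $\Gamma$ be a finitely generated Zariski dense subgroup of a connected semisimple algebraic group of adjoint type in characteristic zero. Then every local automorphism of $\Gamma$ is an automorphism. In particular, this holds for all lattices in connected semisimple Lie groups with trivial centre and no compact factors.
\item[(b)] Let $\Gamma$ be any finitely generated linear group such that $\Gamma/\Rad(\Gamma)$ has no subnormal subgroup isomorphic to $A_5$ or $A_6$. Then every local automorphism $\phi$ of $\Gamma$ satisfies
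$$
\phi(ab)\in\phi(a)\phi(b)\Rad(\Gamma),\qquad a,b\in\Gamma .
$$
\end{itemize}
\end{corollary}

\begin{theorem}\label{hyperbolic}
Let $\Gamma$ be an acylindrically hyperbolic group without nontrivial finite normal subgroups. For a map $\phi:\Gamma\to\Gamma$ the following are equivalent.
\begin{itemize}
\item $\phi$ is a local automorphism.
\item On each finite subset of $\Gamma$, the map $\phi$ agrees with an automorphism.
\end{itemize}
Consequently, every local automorphism of $\Gamma$ is an injective endomorphism, and it is an automorphism if $\Gamma$ is finitely generated.
\end{theorem}

Some simple properties of a local automorphism $\phi$ will be used without comment. It is injective and fixes $1$. If $N$ is a characteristic subgroup, then $a^{-1}b\in N$ holds if and only if $\phi(a)^{-1}\phi(b)\in N$. So $\phi$ induces local automorphisms of $N$ and of $\Gamma/N$. When $N$ has finite index, the latter is bijective.

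The proof of Theorem \ref{linear} needs three auxiliary statements. The first follows quickly from the known results in Proposition \ref{simplefacts}.

\begin{lemma}\label{simple}
Every local automorphism of a finite non-abelian simple group $S\not\cong A_5,A_6$ is an automorphism.
\end{lemma}

\begin{proof}
Consider the permutations $\xi$ of $S$ such that, for all $a,b\in S$, the elements $\xi(a)^{-1}\xi(b)$ and $a^{-1}b$ lie in the same orbit of $\Aut(S)$. They form a group that contains all translations and all local automorphisms. This group is not $2$-transitive, because $S$ has nontrivial elements of different orders. By Proposition \ref{simplefacts}(a), a local automorphism is an automorphism or the composite of an automorphism with the inversion.

In the second case the inversion is itself a local automorphism. By Proposition \ref{simplefacts}(b), we then have $S=PSL_2(q)$ with $q=p^k\geq4$, and $\Aut(S)=P\Gamma L_2(q)$. Let $\lambda$ generate the group of squares in $\F_q^*$. Consider the elements $x\mapsto x+1$ and $x\mapsto\lambda x$ of $S$, acting on the projective line. An element of $P\Gamma L_2(q)$ that inverts the first one fixes $\infty$, so it has the form $x\mapsto cx^{p^i}+c'$ with $0\leq i<k$. If it also inverts the second one, then $\lambda^{p^i+1}=1$. Thus $q-1$ divides $2(p^i+1)$ for odd $q$, and $p^i+1$ for even $q$. This forces $q\in\{4,5,9\}$, that is, $S\cong A_5$ or $S\cong A_6$.
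\end{proof}

Call a finite group \emph{admissible} if each of its minimal normal subgroups is a direct power of a non-abelian simple group other than $A_5$ and $A_6$.

\begin{proposition}\label{finite}
Every local automorphism of an admissible finite group is an automorphism.
\end{proposition}

\begin{proof}
Let $Q$ be admissible, with socle $M=S_1\times\dots\times S_m$, where the $S_i$ are simple. The centralizer of $M$ in $Q$ is trivial. So we may regard $Q$ as a subgroup of $A=\Aut(M)$ containing $M$, and then each automorphism of $Q$ is a conjugation by an element of $A$.

Let $\phi$ be a local automorphism of $Q$. Automorphisms permute the factors $S_i$. Applying the local property to pairs in $S_i$, we see that $\phi$ maps $S_i$ into a single factor isomorphic to $S_i$. As $\phi$ is injective, it permutes the factors. By Lemma \ref{simple}, its restrictions to them are isomorphisms, and these combine to an element $\theta\in A$. Define $\phi':Q\to A$ by $\phi'(x)=\theta^{-1}\phi(x)\theta$. This map fixes each $S_i$ pointwise, and every pair $(\phi'(x),\phi'(y))$ is simultaneously conjugate in $A$ to $(x,y)$. It suffices to show that $\phi'(x)=x$ for all $x\in Q$.

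First let $x=(x_1,\dots,x_m)\in M$ and suppose that $x_i\neq1$. An element of $A$ that conjugates $(x,x_i)$ to $(\phi'(x),x_i)$ normalizes $S_i$ and fixes $x_i$. So the $i$th coordinate of $\phi'(x)$ is $x_i$. Moreover, $x$ and $\phi'(x)$ have the same number of nontrivial coordinates. Hence $\phi'$ is the identity on $M$.

Write $M=\prod_jT_j^{m_j}$ with pairwise non-isomorphic simple groups $T_j$, so that $A=\prod_j\Aut(T_j)\wr{\rm Sym}(m_j)$. Let $V_j$ be a module for $\Aut(T_j)$ as in Proposition \ref{simplefacts}(c), and let $\kappa$ be the natural representation of $A$ on $V=\bigotimes_jV_j^{\otimes m_j}$. Its restriction to $M$ is irreducible and faithful. The kernel of $\kappa$ therefore centralizes $M$, so it is trivial. For $x\in Q$ and $y\in M$, the elements $\phi'(x)y$ and $xy$ are conjugate in $A$. Hence
$$
\tr\big(\kappa(\phi'(x))\kappa(y)\big)=\tr\big(\kappa(x)\kappa(y)\big).
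$$
Since $\kappa(M)$ spans ${\rm End}(V)$, we get $\kappa(\phi'(x))=\kappa(x)$, and so $\phi'(x)=x$.
\end{proof}

\begin{lemma}\label{residual}
If $\Gamma$ is as in Theorem \ref{linear}, then its homomorphisms onto admissible finite groups separate its points.
\end{lemma}

\begin{proof}
Let $D$ be the intersection of the kernels of these homomorphisms. Suppose that $U/V$ is a finite chief factor of $\Gamma$ which is a power of a non-abelian simple group other than $A_5$ and $A_6$. The group of automorphisms that $\Gamma$ induces on $U/V$ has the inner automorphisms as its only minimal normal subgroup. So it is admissible, and $U$ has nontrivial image in it. We conclude that
\begin{equation}\label{nochief}
\text{no such chief factor $U/V$ satisfies $U\subseteq D$.}
\end{equation}

Let $P$ be the image of $D$ under a homomorphism $\Gamma\to GL_n(\F_q)$. By \eqref{nochief}, every non-abelian composition factor of $P$ is $A_5$ or $A_6$. So the socle of $P/\Rad(P)$ is a product of, say, $k$ copies of these two groups.

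We claim that $k\leq2n$. Choose $\ell\in\{2,3\}$ not dividing $q$. Some $\ell$-subgroup $L$ of $P$ maps onto $(\Z/\ell)^k$. Over $\overline{\F}_q$, the group $L$ is monomial in a suitable basis. Its diagonal subgroup is generated by $n$ elements. The quotient by that subgroup is an $\ell$-subgroup of ${\rm Sym}(n)$, so it has order at most $\ell^n$ and is also generated by $n$ elements. This proves the claim.

The group $P/\Rad(P)$ embeds in the automorphism group of its socle. Hence its exponent divides a number $e$ that depends only on $n$. By (L1), the $e$th powers in $P$ generate a solvable group whose derived length is bounded in terms of $n$. It follows from (L2) that the $e$th powers in $D$ generate a solvable group. That group is normal in $\Gamma$, hence trivial. So $D$ has finite exponent. As $\Rad(D)\subseteq\Rad(\Gamma)$ is trivial, (L3) shows that $D$ is finite.

If $D$ were nontrivial, it would contain a minimal normal subgroup $U$ of $\Gamma$. This subgroup is not solvable, so it is a power of a non-abelian simple group. Its factors are subnormal in $\Gamma$, so they are not $A_5$ or $A_6$. This contradicts \eqref{nochief}.
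\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\phi$ be a local automorphism of $\Gamma$ and let $Q$ be an admissible finite quotient of $\Gamma$. Since $\Gamma$ is finitely generated, there are only finitely many epimorphisms $\Gamma\to Q$. The intersection $N_Q$ of their kernels is a characteristic subgroup of finite index. A minimal normal subgroup of $\Gamma/N_Q$ has nontrivial image under one of these epimorphisms, and is then mapped isomorphically onto a minimal normal subgroup of $Q$. Hence $\Gamma/N_Q$ is admissible. By Proposition \ref{finite}, the map induced by $\phi$ on $\Gamma/N_Q$ is an automorphism. Thus
$$
\phi(ab)^{-1}\phi(a)\phi(b)\in N_Q,\qquad a,b\in\Gamma .
$$
By Lemma \ref{residual}, the subgroups $N_Q$ have trivial intersection. So $\phi$ is an injective endomorphism.

Now let the characteristic be zero. The entries of the elements of $\Gamma$ lie in a finitely generated field, so we may assume that $\K=\C$. Let $G$ be the identity component of the Zariski closure of $\Gamma$. Choose a characteristic subgroup $\Gamma_0$ of finite index in $\Gamma$ that is contained in $G$. It is Zariski dense in $G$ and has trivial solvable radical. Since $\phi$ is bijective on $\Gamma/\Gamma_0$, it suffices to prove that $\phi(\Gamma_0)=\Gamma_0$. We may assume that $\Gamma_0$ is nontrivial.

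Let $\overline G$ be the adjoint group of the largest semisimple quotient of $G$. The kernel of $G\to\overline G$ is solvable, so $\Gamma_0$ embeds in $\overline G$ as a Zariski dense subgroup. The tensor product of the adjoint representations of the simple factors of $\overline G$ is faithful and irreducible. Therefore Proposition \ref{testpair} applies to $\Gamma_0$ and gives two elements $w,b\in\Gamma_0$.

Choose $\alpha\in\Aut(\Gamma_0)$ that agrees with $\phi$ at $w$ and $b$, and put $\psi=\alpha^{-1}\circ\phi|_{\Gamma_0}$. This endomorphism fixes $w$ and $b$. Being a local automorphism of $\Gamma_0$, it is bijective on every characteristic finite quotient, so its image is profinitely dense. By Proposition \ref{testpair}, $\psi$ is an automorphism. Hence $\phi(\Gamma_0)=\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), the Zariski closure of a subnormal subgroup of $\Gamma$ is subnormal in the ambient group, so it is a product of simple factors. Thus no nontrivial subnormal subgroup of $\Gamma$ is finite or solvable, and Theorem \ref{linear} applies. The lattices in question are finitely generated, and they are Zariski dense by Borel's density theorem. For (b), apply Theorem \ref{linear} to the local automorphism induced on $\Gamma/\Rad(\Gamma)$.
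\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Let $\phi$ be a local automorphism and let $E\subseteq\Gamma\setminus\{1\}$ be finite. Take $\Lambda,h,w$ from Proposition \ref{testelement}, the set $X$ from (H4), and the number $m$ from Lemma \ref{polygon}. The centralizer of $\Lambda$ is contained in $\langle h\rangle\cap\langle w\rangle$, so it is trivial. Put $w_n=h^nwh^{-n}$. As $h\in\Lambda$, conjugation by $h^n$ shows that
\begin{equation}\label{control}
\begin{gathered}
\text{every automorphism fixing $w_n$ acts on $\Lambda$}\\
\text{as conjugation by a power of $w_n$.}
\end{gathered}
\end{equation}
After composing $\phi$ with an automorphism, we may assume that $\phi$ fixes $w_0$ and $w_m$. We will show that it then fixes every element of $E$.

First we prove that $\phi(w_n)=w_n$ for all $n\geq2m$. Let $\beta$ be an automorphism that agrees with $\phi$ at $w_0$ and $w_n$, and let $\beta'$ be one that agrees with $\phi$ at $w_m$ and $w_n$. Then $\beta$ fixes $w_0$, $\beta'$ fixes $w_m$, and $\beta'^{-1}\beta$ fixes $w_n$. By \eqref{control}, these three automorphisms act on $\Lambda$ as conjugations by $w_0^k$, $w_m^l$ and $w_n^j$, for some integers $k,l,j$. The centralizer of $\Lambda$ being trivial, we obtain
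$$
w^k=w_m^lw_n^j=h^mw^lh^{n-m}w^jh^{-n}.
$$
The left-hand side lies in $X$. If $l$ and $j$ are both nonzero, this contradicts Lemma \ref{polygon} with $s=3$. If exactly one of them is nonzero, it contradicts the same lemma with $s=2$. So $l=j=0$, and then $k=0$. Therefore $\phi(w_n)=\beta(w_n)=w_n$.

Now let $c\in E$, and add $c^{\pm1}$ and $\phi(c)^{\pm1}$ to $X$. Let $n\geq2m$ be at least the constant that Lemma \ref{polygon} gives for the enlarged set. An automorphism that agrees with $\phi$ at $w_n$ and $c$ fixes $w_n$. So by \eqref{control} there is an integer $k$ with
$$
\phi(c)=w_n^kc\,w_n^{-k}=h^nw^kh^{-n}c\,h^nw^{-k}h^{-n}.
$$
Since $c\notin\langle h\rangle$, Lemma \ref{polygon} with $s=4$ forces $k=0$. Hence $\phi(c)=c$. This proves that the first condition implies the second, and the converse is obvious.

Applying the second condition to the sets $\{a,b,ab\}$, we see that $\phi$ is an endomorphism. If $\Gamma$ is finitely generated, then $\phi$ agrees with an automorphism on a generating set, so it equals that automorphism.
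\end{proof}

\section{Concluding remarks}

The example in the introduction shows that the assumptions on solvable and on finite normal subgroups cannot be omitted. The exclusion of $A_5$ and $A_6$ is also necessary, because the inversion is a local automorphism of both groups.

To check this, write them as $PSL_2(p^2)$ with $p\in\{2,3\}$, and lift a given pair to $A,B\in SL_2(p^2)$. If $AB-BA$ is invertible, then conjugation by it inverts $A$ and $B$, by the Cayley--Hamilton theorem. If $A$ and $B$ commute, then they are polynomials in a single matrix $Z$, and any matrix that conjugates $Z$ to its adjugate inverts both. In the remaining case they have a common eigenvector over $\F_{p^2}$. In a suitable coordinate, and up to order, they act on the projective line as $x\mapsto\lambda x$ and $x\mapsto\lambda'x+\mu$, where $\mu\neq0$ and $\lambda,\lambda'$ are squares. The $p$th power of a nonzero square in $\F_{p^2}$ is its inverse. So the map $x\mapsto cx^p$ with $c\mu^p=-\mu/\lambda'$ inverts both.

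Finite generation cannot simply be dropped either. On the free group with basis $y_1,y_2,\dots$, the endomorphism $y_i\mapsto y_{i+1}$ is a local automorphism that is not surjective. In the linear case even multiplicativity may fail. Any two elements of the simple group $SO_3(\mathbb R)$ are inverted by a half-turn about a line perpendicular to both axes, so the inversion is a local automorphism of this group. In particular, our theorems do not contain the results of \cite{MS}, which deal with groups that are not finitely generated.

We leave two questions open. The first is whether the endomorphisms in Theorem \ref{linear} are surjective in positive characteristic too. Our argument does not show this, because Lemma \ref{BM} is false there. The second concerns arbitrary Zariski dense subgroups of a simple algebraic group of adjoint type, with no assumption of finite generation. Is every local automorphism of such a group a homomorphism or an anti-homomorphism?

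\end{document}
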